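# Optimal Pricing with Adaptively Chosen Points

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller can measure the conversion rate at a few prices before committing to one. Which prices should she test, and how much of the oracle revenue can she then guarantee? We solve this problem exactly for regular and for monotone hazard rate (mhr) distributions supported on a known interval $[\underline v,\bar v]$. The solution covers every schedule of experiments, whether static, sequential or batched. If $m_1,\dots,m_T$ prices are tested in $T$ successive rounds, the maximin ratio is
$$(\underline v/\bar v)^{1/N},\qquad N=\prod_{t=1}^T(m_t+1),$$
with a deterministic final price, and $1/(1+N^{-1}\log(\bar v/\underline v))$ with a randomized one. These are also the values of the problem in which all buyers have the same valuation. Pricing against an arbitrary regular demand curve is therefore exactly as hard as searching for a single number, and each sequential test takes the square root of the guarantee. The policy is explicit and can also be started from one historical price without support information. The same argument gives a minimax optimal line search for convex functions, which halves the error bound with each function evaluation.

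## 1 Introduction

Firms usually learn demand by trying prices, and they can try only a few. Each trial takes time, and customers notice frequent changes. It thus matters a great deal which prices are tried, and in what order.

Allouah, Bahamou and Besbes (2023) characterized what can be guaranteed from the conversion rate at one price. They closed with two questions: how to use measurements at several prices, and how to design static and dynamic price experiments. Bahamou, Besbes and Mouchtaki (2024) answered the first by reducing the evaluation of any given data set to a tractable program. The second question has a different structure. The seller picks prices, Nature reports conversion rates, and the two alternate, with a continuum of moves at each stage. To our knowledge, this game has been solved for regular demand only when one experiment is added to one historical point.

We solve it for any number of experiments and any grouping of them into rounds, when values lie in a known interval. Let $H=\bar v/\underline v$. Suppose first that all buyers share one unknown value. A round of $m$ prices then has $m+1$ possible outcomes, so no deterministic policy can guarantee more than $H^{-1/N}$. General regular demand looks much harder, because a single observation does not reveal whether the optimal price is above or below the tested one. This is why the standard methods are ternary and golden-section search, which converge more slowly than bisection.

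Our main finding is that this difficulty costs nothing: the ratio $H^{-1/N}$ can be guaranteed against all regular distributions (Theorem 2). The seller never needs to learn on which side of her best price the optimum lies. She keeps a bound on the possible gain on each side and controls the *sum* of the two bounds. Theorem 1 shows that $m$ well-placed prices divide this sum by $m+1$, whatever Nature reports.

The same quantity gives the exact ratio with a randomized final price (Theorem 3). Randomizing the tests as well is worth at most one additional sequential test (Proposition 2). Table 1 gives examples.

| Schedule | Prices tested | $N$ | General, deterministic price | Regular or mhr, deterministic price | Regular or mhr, randomized price |
|---|---|---|---|---|---|
| none | 0 | 1 | 1.00% | 1.00% | 17.84% |
| $(1,1,1)$ | 3 | 8 | 31.62% | 56.23% | 63.47% |
| $(9)$ | 9 | 10 | 63.10% | 63.10% | 68.47% |
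| $(4,5)$ | 9 | 30 | 63.10% | 85.77% | 86.69% |
| $(3,3,3)$ | 9 | 64 | 63.10% | 93.06% | 93.29% |
| $(1,\dots,1)$ | 9 | 512 | 63.10% | 99.10% | 99.11% |

**Table 1: Maximin ratios for $H=100$.** All entries are exact up to rounding.

The method extends in two directions. First, suppose the seller knows nothing about the support and has only a historical conversion rate $q$. She can then guarantee $(q(1-q))^{1/N}$, and against regular distributions no more than $(1-q)^{1/N}$ (Theorem 4). Second, in convex line search with known initial slope, the minimax error after $k$ function evaluations is exactly $2^{-k}$ times the initial bound (Theorem 5).

### 1.1 Literature review

Eren and Maglaras (2010) study maximin pricing with support information, where the optimal ratio is $1/(1+\log H)$. They also consider limited experimentation without shape restrictions. Allouah et al. (2023) treat regular and mhr distributions with one conversion rate, and we use their truncated distributions for our upper bounds.

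The closest work is Bahamou et al. (2024), whose model of exact conversion rates on a known support we adopt. They compute the maximin ratio of a given data set, optimize a second price numerically, and use their bounds as a stopping rule for ternary search. Daei Naby et al. (2024) characterize the optimal second price in closed form. With exact quantile queries, Hu et al. (2021) show that $O(\log(1/\epsilon))$ queries give a ratio of $1-\epsilon$. These results do not determine the value of a multi-round experiment or its rate of convergence.

Another stream counts individual buy/no-buy responses rather than distinct prices (Kleinberg and Leighton, 2003; Paes Leme et al., 2023; Tang et al., 2026; Jin et al., 2026). Sampling noise dominates there, and the rates are polynomial. Jin et al. (2026) combine a reciprocal grid with concave optimization, in the spirit of our Lemma 1. Malladi (2025) studies noiseless experimentation with the objective of guaranteed discounted profit. The counting argument for a single unknown value is standard; see Angelopoulos et al. (2022) for a version in online search.

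Our work also relates to one-dimensional optimization. Kiefer (1953) proved that Fibonacci search is optimal for *locating* the maximum of a unimodal function. It gains a factor of about $1.618$ per evaluation, and Avriel and Wilde (1966) extended it to batches. Witzgall (1972) observed that concavity does not improve the worst case for location, and suggested studying the uncertainty in the optimal *value* instead; see also Chernous'ko (1970).

Den Boef and den Hertog (2007) give a method that halves the value gap of a convex function every two evaluations. Orseau and Hutter (2023) halve a refined location gap every two evaluations. Both confine the optimum to two triangles beside the best point, and we borrow this picture. To our knowledge, the splitting theorem for the sum of the two gaps, and the resulting halving at every evaluation, are new.

## 2 Problem formulation and approach overview

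A buyer's value $v\ge0$ has an unknown distribution, which we describe by its demand curve $D(p)=\mathbb P(v\ge p)$. The oracle revenue is $\operatorname{opt}(D)=\sup_p pD(p)$.

**Experiments and performance.** A schedule is a list $\mathbf m=(m_1,\dots,m_T)$ of positive integers. In round $t$ the seller chooses up to $m_t$ prices, as a function of earlier observations, and observes $D$ at each of them. After round $T$ she posts a price $\pi$, which need not have been tested. For a class of policies $\mathcal P'$ and a class of distributions $\mathcal F$, the maximin ratio is
$$\mathcal R_{\mathbf m}(\mathcal P',\mathcal F)=\sup_{\mathcal P'}\ \inf_{D\in\mathcal F}\ \frac{\mathbb E[\pi D(\pi)]}{\operatorname{opt}(D)}.$$

**Policy classes.** In $\mathcal P_d$ the tests and the final price are deterministic. In $\mathcal P_r$ the tests are deterministic and the final price may be random. In $\mathcal P$ both may be random. Nature knows the policy but not its random draws.

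**Classes of distributions.** A distribution is *regular* if $1/D$ is convex on $[0,\infty)$, with $1/0=\infty$. This is the usual reformulation of a non-decreasing virtual value (Ewerhart, 2013). It is *mhr* if $-\log D$ is convex, which implies regularity. As in Allouah et al. (2023), both classes allow an atom at the top of the support.

Fix $0<\underline v<\bar v$ and let $H=\bar v/\underline v$. We write $\mathcal G$ for the class of all distributions on $[\underline v,\bar v]$, and $\mathcal F_{\rm reg}$ and $\mathcal F_{\rm mhr}$ for its regular and mhr members. The following elementary benchmark, proved in Appendix A, shows that adaptivity is worthless without a shape restriction.

**Proposition 1 (general distributions).** *For every schedule, $\mathcal R_{\mathbf m}(\mathcal P_d,\mathcal G)=H^{-1/(K+1)}$, where $K=\sum_t m_t$.*

**Approach overview.** Section 3 turns revenue maximization into the minimization of a convex function. It summarizes the seller's knowledge by a *certificate*, and shows that each round divides the *potential* of the certificate by $m_t+1$. Sections 4 and 5 convert the final potential into revenue guarantees and give matching upper bounds. Section 6 starts the same procedure from other certificates.

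**Notation.** Throughout, $N=\prod_t(m_t+1)$. Logarithms are natural, and $0\cdot\infty=0$.

## 3 Reduction to a splitting problem

Define $h(x)=x/D(1/x)$ for $x>0$ and $h(x)=\infty$ for $x\le0$. Thus $h(1/p)$ is the reciprocal of the revenue at price $p$, and $\operatorname{opt}(D)=1/\inf h$.

**Lemma 1.** *If $D$ is regular, then $h$ is convex, and $h(x)-x$ is non-negative and non-increasing.*

*Proof.* The function $h$ is the perspective of the convex function $1/D$. With $p=1/x$, we have $h(x)-x=(1/D(p)-1/D(0))/p$. This chord slope is non-negative and non-decreasing in $p$. ∎

In the rest of this section, $h:\mathbb R\to(0,\infty]$ is any convex function. Fix a *base* $x_0$ with known value $y_0=h(x_0)<\infty$. Each of its two *sides* is described by a function $g(\xi)=h(x_0\pm\xi)$ of $\xi\ge0$.

**Definition.** A *triangle* for a side is a triple $(a,b,\underline y)$ with $a,b\ge0$ and $0<\underline y\le y_0$ such that, with *width* $c=(a+b)(y_0-\underline y)$:

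- **(T1)** $\xi+a\,g(\xi)$ is non-decreasing on $[0,\infty)$;
- **(T2)** $\xi-b\,g(\xi)$ is non-decreasing on $[0,c)$;
- **(T3)** $\xi+b\,(y_0-g(\xi))\le c$ whenever $g(\xi)<y_0$.

Its *weight* is $\omega=\log(y_0/\underline y)$, and its *span* is the interval $0<\xi<c$. A *certificate* consists of a base, its value, and one triangle for each side. Its *potential* $\Phi$ is the sum of the two weights.

In words, $g$ falls at rate at most $1/a$ and rises on the span at rate at most $1/b$. The part of its graph below $y_0$ lies in a triangle with top edge $[0,c]$ and lowest point at height $\underline y$.

If $c=0$, then (T3) says that $g\ge y_0$. We then call the triangle *empty* and take $\underline y=y_0$. If $c>0$, then (T1) and (T3) give $g\ge\underline y$. Hence
$$\inf h\ \ge\ e^{-\Phi}\,y_0. \tag{3.1}$$

**Theorem 1 (Splitting).** *Fix a certificate with potential $\Phi$, an integer $m\ge1$ and $\eta>0$. There are at most $m$ points, depending only on these data, such that the values of $h$ at these points yield a certificate with potential at most*
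$$\frac{\Phi}{m+1}+\eta .$$
*The points and the new spans lie within the old spans, and the base value does not increase.*

The slack $\eta$ is needed only in a tie, where the ideal test would fall on the base itself. Applying the theorem in each round takes a potential $\Phi_0$ to at most $\Phi_0/N+T\eta$.

### 3.1 Key ideas and proof of Theorem 1

An additive example shows why the sum is the right quantity. Suppose that a convex function on $[0,1]$ starts at $0$ and falls at rate at most one. A test at $1/2$ returns $-\sigma/2$, with $\sigma\in[0,1]$. The minimum may lie on either side of the test. But the further gain is at most $(1-\sigma)/2$ on the left and at most $\sigma/2$ on the right. Nature chooses how the remaining uncertainty is divided, while its total is $1/2$.

The work lies in preserving this property for every triangle that can arise later, and for many simultaneous tests. We first treat one side.

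**Lemma 2 (one side).** *Suppose a side has a triangle of weight $j\delta+\nu$, where $j\ge1$ is an integer and $0<\nu\le\delta$. There are points $0<\xi_1<\dots<\xi_j<c$ with the following properties.*

1. *If $g(\xi_i)\ge y_0$ for all $i$, the values yield a triangle for this side of weight at most $\nu$.*
2. *Otherwise they yield a certificate, based at a point with value below $y_0$, of potential at most $\delta$.*

*In both cases the new spans lie within the old span.*

*Proof.* Rescale both axes so that $y_0=1$ and $a+b=1$. Then $c=1-\underline y$. Set
$$r=e^{-\delta},\qquad \varepsilon=1-r,\qquad \theta=\frac{r+a}{1+r}.$$

**Step 1: a measure on the span.** For a point $(\xi,y)$, let $L_1=\xi+ay$ and $L_2=\xi-by$, so that $y=L_1-L_2$. Consider the wedge
$$\mathcal W=\{L_1\ge a,\ \ L_2\le c-b\}.$$
All its points have height at least $\underline y>0$. For $\xi\in(0,c)$, let $\ell(\xi)<1$ be the smallest $y$ with $(\xi,y)\in\mathcal W$. By (T1) and (T3), $\ell\le g$. Define
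$$\mu(d\xi)=d\xi/\ell(\xi)\quad\text{on }(0,c).$$

If $(\xi,y)\in\mathcal W$, then $\mathcal W$ also contains the two arms $(\xi-at,y+t)$ and $(\xi+bt,y+t)$, $t\ge0$. Let $y_1,y_2\ge y$ be such that $I=[\xi-a(y_1-y),\,\xi+b(y_2-y)]$ lies in $[0,c]$. Since $\ell$ lies below the arms,
$$\mu(I)\ \ge\ a\log(y_1/y)+b\log(y_2/y). \tag{3.2}$$
Equality holds when the arms follow the boundary of $\mathcal W$. In particular, the total mass of $\mu$ is the weight $j\delta+\nu$.

**Step 2: the test points.** Put $\xi_0=0$. For $1\le i\le j-1$, define $\xi_i$ by
$$\mu([0,\xi_i])=\nu+(i-1)\delta .$$
The last point needs a different rule, because it has no tested neighbor on its outer side. Let $z=\xi_{j-1}$ and $\xi_j=z+\Delta$, where
$$\Delta=\begin{cases}\min\{\varepsilon\theta,\ 1-e^{-\nu}\}&\text{if } j=1,\\[2pt] \varepsilon\max\{\theta u_0,\ \min(\theta,r)\,\kappa\}&\text{if } j\ge2,\text{ with } u_0=\ell(z),\ \kappa=u_0^{\,a}.\end{cases} \tag{3.3}$$
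We have $\xi_j<c$. For $j=1$ this holds because $c=1-re^{-\nu}$. For $j\ge2$ it follows from $\Delta\le\varepsilon\kappa$ and Lemma B-1.

**Step 3: no improvement.** Suppose $g(\xi_1)\ge1$. By convexity, $g(\xi)<1$ implies $\xi<\xi_1$, and then (T2) gives $\xi-bg(\xi)\le\xi_1-b$. So $(a,b,1-\xi_1)$ is a triangle, of weight $-\log(1-\xi_1)$.

For $j=1$ this weight is at most $\nu$ by (3.3). For $j\ge2$, apply (3.2) at $(a\xi_1,1-\xi_1)\in\mathcal W$ with $y_1=y_2=1$. This bounds the weight by $\mu([0,\xi_1])=\nu$ and proves part 1.

**Step 4: the new triangles.** Now suppose that some value is below 1. Let $i$ be the smallest index minimizing $g(\xi_i)$, and take $\xi_i$ as the new base. Write
$$u=g(\xi_{i-1}),\qquad y=g(\xi_i),\qquad s=g(\xi_{i+1})\ \ (\text{if } i<j).$$
Then $y<u\le1$ and $s\ge y$. By (T2), $s=\infty$ is possible only if $b=0$. Define
$$\beta=\xi_i-\xi_{i-1}-a(u-y),\qquad \lambda=\frac{u-y}{u-y+\beta},\qquad \alpha=\begin{cases}\xi_{i+1}-\xi_i-b(s-y)&\text{if } i<j,\\ c-\xi_j-b(1-y)&\text{if } i=j.\end{cases}$$
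Both $\alpha$ and $\beta$ are non-negative by (T1)–(T3).

Starting from $(\xi_i,y)$, lowering $L_1$ by $\beta$ gives its value at $(\xi_{i-1},u)$. Raising $L_2$ by $\alpha$ gives its value at $(\xi_{i+1},s)$, or $c-b$ if $i=j$. Either move, or both, keeps us in $\mathcal W$. Therefore
$$(\xi_i-b\beta,\,y-\beta)\in\mathcal W,\qquad(\xi_i+a\alpha,\,y-\alpha)\in\mathcal W,\qquad y-\alpha-\beta>0. \tag{3.4}$$

On the outer side of $\xi_i$, take the triple
$$\Big(\frac{\xi_i-\xi_{i-1}}{u-y},\ \ b,\ \ y-\lambda\alpha\Big).$$
Its first two entries sum to $1/\lambda$, so its width is $\alpha$. Property (T1) follows from convexity, and (T2) is inherited. If $i=j$, then (T3) is inherited too. If $i<j$, any point with value below $y$ lies before $\xi_{i+1}$, and the old (T2) between that point and $\xi_{i+1}$ gives (T3).

On the inner side, take the empty triangle if $i<j$ and $s=y$; it is valid by convexity. Otherwise take
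$$\Big(\frac{\xi_{i+1}-\xi_i}{s-y},\ \ a,\ \ y-\beta\,\frac{s-y}{s-y+\alpha}\Big)\ \text{ if } i<j,\qquad\quad (b,\ a,\ y-\beta)\ \text{ if } i=j,$$
reading the first triple as a limit when $s=\infty$. In both cases the width is $\beta$. Property (T1) follows from convexity, together with the old (T2) when $i=j$. Property (T2) is the old (T1). Finally, any point with value below $y$ lies after $\xi_{i-1}$, and the old (T1) between $\xi_{i-1}$ and that point gives (T3).

Both new spans lie in $(0,c)$. Let $\Phi'$ be the new potential. It remains to show that $e^{-\Phi'}\ge r$.

**Step 5: the case $i<j$.** Apply Lemma B-2 to $\alpha/y$, $\beta/y$, $P=u/y-1$ and $Q=s/y-1$. It gives $e^{-\Phi'}\ge\min\{G_-,G_+\}$, where
$$G_-=\Big(1-\frac\beta y\Big)\Big(1-a\Big(1-\frac yu\Big)\Big),\qquad G_+=\Big(1-\frac\alpha y\Big)\Big(1-b\Big(1-\frac ys\Big)\Big).$$

Use (3.2) at the first point in (3.4), with $y_1=u$ and $y_2=y$. Together with the weighted AM–GM inequality, it gives
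$$r\le e^{-\mu([\xi_{i-1},\xi_i])}\le(1-\beta/y)(y/u)^a\le G_- .$$
If $i\le j-2$, the symmetric argument on $[\xi_i,\xi_{i+1}]$ gives $r\le G_+$.

If $i=j-1$, then $\alpha+b(s-y)=\Delta$. Since $s\ge y+b(s-y)$,
$$G_+\ \ge\ \frac{y-\alpha}{y+b(s-y)}\ =\ \frac{y-\alpha}{y-\alpha+\Delta}.$$
If $\Delta=\varepsilon\theta u_0$, then $\Delta\le\varepsilon y\le\varepsilon(y-\alpha+\Delta)$, so $G_+\ge r$. Otherwise $\Delta\le\varepsilon r\kappa$. In that case (3.4) and Lemma B-1 give $y-\alpha\ge z+au_0-(c-b)=r^2\kappa$, so $G_+\ge r^2/(r^2+\varepsilon r)=r$.

**Step 6: the case $i=j$.** Lemma B-3 shows that the choice (3.3) ensures $\beta+\lambda\alpha\le\varepsilon y$. Hence
$$e^{-\Phi'}=(1-\beta/y)(1-\lambda\alpha/y)\ge1-\varepsilon=r. \qquad∎$$

*Proof of Theorem 1.* Assume $\Phi>0$ and let $\delta=\Phi/(m+1)$. If one weight is zero, apply Lemma 2 to the other side with $j=m$ and $\nu=\delta$.

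Otherwise write the weights as $j_1\delta+\nu_1$ and $j_2\delta+\nu_2$, with integers $j_1,j_2\ge0$ and $\nu_1,\nu_2\in(0,\delta]$. Then $\nu_1+\nu_2$ is either $\delta$ or $2\delta$.

In the first case $j_1+j_2=m$. Apply Lemma 2 on both sides, leaving a side with no test unchanged. If some test improves on the base, the new potential is at most $\delta$. If none does, it is at most $\nu_1+\nu_2=\delta$.

In the second case $j_1+j_2=m-1$, so one test is spare. Rewrite the first weight as $(j_1+1)\delta'+\eta'$, with $\delta'<\delta$ and $0<\eta'\le\min\{\eta,\delta'\}$, and proceed in the same way. The new potential is at most $\delta+\eta$. ∎

## 4 Optimal performance for deterministic mechanisms

### 4.1 Optimal experiments and performance

**Theorem 2 (Maximin ratio for deterministic mechanisms).** *For every schedule,*
$$\mathcal R_{\mathbf m}(\mathcal P_d,\mathcal F_{\rm reg})=\mathcal R_{\mathbf m}(\mathcal P_d,\mathcal F_{\rm mhr})=H^{-1/N}.$$

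The upper bounds in Theorems 2–4 come from the next lemma, proved in Appendix C. Let $\psi(x)=(1-e^{-x})/x$.

**Lemma 3 (truncations).** *Let $D^\circ$ be a demand curve whose revenue $R(p)=pD^\circ(p)$ is continuous and strictly increasing on $[0,t_1]$, and let $0<t_0<t_1$. Suppose $\mathcal F$ contains $D_t(p)=D^\circ(p)\mathbf 1\{p\le t\}$ for all $t\in[t_0,t_1]$. With $L=\log(R(t_1)/R(t_0))$,*
$$\mathcal R_{\mathbf m}(\mathcal P_d,\mathcal F)\le e^{-L/N},\qquad \mathcal R_{\mathbf m}(\mathcal P_r,\mathcal F)\le\frac1{1+L/N},\qquad \mathcal R_{\mathbf m}(\mathcal P,\mathcal F)\le\psi(L/N).$$

*Proof of Theorem 2.* Since $D(\underline v)=1$, the seller knows without testing that $h(1/\underline v)=1/\underline v$. Take this point as the base. By Lemma 1, the side of larger $x$ has the empty triangle.

The side of smaller $x$ has the triangle $(1,0,1/\bar v)$. Here (T1) is the monotonicity of $h(x)-x$, (T2) is trivial, and (T3) holds because $h=\infty$ below $1/\bar v$. The potential is $\log H$.

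Apply Theorem 1 in each round and post the price corresponding to the final base. By (3.1), the ratio is at least $H^{-1/N}e^{-T\eta}$ against every regular distribution, and $\eta$ is arbitrary.

For the converse, use Lemma 3 with $D^\circ(p)=\mathbf 1\{p\le\bar v\}$ and $[t_0,t_1]=[\underline v,\bar v]$. The truncations are point masses, which are mhr. ∎

When prices are tested one at a time, the policy has a short description. Let the weights be $\omega_1>\omega_2$, and let $(a,b,\underline y)$ be the heavier triangle. Put $r=e^{-(\omega_1+\omega_2)/2}$ and $\rho=a/(a+b)$. The next reciprocal price is on the heavier side, at distance
$$(a+b)\,y_0\,\min\Big\{\frac{(1-r)(r+\rho)}{1+r},\ \ 1-e^{-(\omega_1-\omega_2)/2}\Big\}$$
from the base. If the weights are equal, the seller tests very close to the base. She then updates the triangles as in Steps 3 and 4. The rule does not use the horizon, so one policy is optimal, up to the slack $\eta$, for every number of tests.

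### 4.2 Performance analysis

Comparing Theorem 2 with Proposition 1, regularity replaces $1+\sum_t m_t$ by $\prod_t(1+m_t)$. It has no worst-case value in a static experiment, but it makes $k$ sequential tests worth exactly $2^k-1$ simultaneous ones. The stronger mhr assumption adds nothing further. For a given number of rounds and tests, the order of the batches is irrelevant, and the best schedule splits the tests as evenly as possible.

A sequential seller reaches a ratio of $1-\epsilon$ once $2^k>\log H/\log(1/(1-\epsilon))$. For $H=100$, nine tests guarantee 99% and eight do not. The usual guarantee of Fibonacci search on a geometric price grid reaches 99% with thirteen tests.

**Remark (atoms).** The upper bound is not an artifact of point masses. The proof of Lemma 3 finds an interval whose interior contains no tested price. Narrow uniform distributions inside it produce the same observations as point masses, and the same ratios in the limit. So Theorem 2, and likewise Theorem 3 below, also holds for atomless distributions.

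## 5 Optimal performance for randomized mechanisms

### 5.1 Optimal mechanisms and performance

The measure that places the tests also gives the right lottery over final prices. Given a certificate, put mass 1 on the base and the measure $\mu$ of Step 1 on each span. The total mass is $1+\Phi$. The *certificate lottery* draws $x$ from the normalized measure and posts the price $1/x$.

**Lemma 4.** *The certificate lottery earns at least $\operatorname{opt}(D)/(1+\Phi)$.*

*Proof.* Normalize $y_0=1$, and let $y^*$ be any value of $h$. It suffices to show that the integral of $1/h$ against the unnormalized measure is at least $1/y^*$. If $y^*\ge1$, the base alone achieves this.

Otherwise $y^*=g(\xi^*)$ on one of the sides, which we normalize as in Lemma 2. Then $(\xi^*,y^*)\in\mathcal W$, so the two arms from this point stay over $[0,c]$ up to height 1. By (T1) and (T2), $g$ lies on or below these arms, except possibly at their upper ends. So does $\ell$, because $\ell\le g$. Integrating along the arms gives
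$$\int\frac{d\mu}{g}=\int\frac{d\xi}{\ell\,g}\ \ge\ (a+b)\int_{y^*}^1\frac{dy}{y^2}=\frac1{y^*}-1 .$$
The base contributes the remaining 1. ∎

**Theorem 3 (Maximin ratio for randomized mechanisms).** *For every schedule,*
$$\mathcal R_{\mathbf m}(\mathcal P_r,\mathcal F_{\rm reg})=\mathcal R_{\mathbf m}(\mathcal P_r,\mathcal F_{\rm mhr})=\frac1{1+N^{-1}\log H}.$$

*Proof.* Run the experiments of Theorem 2 and apply Lemma 4 to the final certificate. The upper bound is Lemma 3 for point masses. ∎

### 5.2 Performance analysis

The same experiments are optimal whether or not the final price is random. Randomizing that price helps a great deal when $N$ is small relative to $\log H$. Its value then fades, since both losses are asymptotic to $N^{-1}\log H$. Randomizing the tests can give a lasting gain, but a limited one.

**Proposition 2 (randomized experiments).** *For $\mathcal F\in\{\mathcal F_{\rm reg},\mathcal F_{\rm mhr}\}$ and $T\ge1$,*
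$$\psi\Big(\Big(1+\frac1{m_T}\Big)\frac{\log H}{N}\Big)\ \le\ \mathcal R_{\mathbf m}(\mathcal P,\mathcal F)\ \le\ \psi\Big(\frac{\log H}{N}\Big)\ \le\ \frac1{1+(2N)^{-1}\log H}.$$

The proof is in Appendix D. By Theorem 3, the last expression is what deterministic tests achieve with one more round of one price. When the last batch is large, the bounds nearly coincide.

## 6 Optimal experiments with other initial information

### 6.1 A single historical price

We return to the setting of Allouah et al. (2023). Let $\mathcal F_{\rm reg}(w,q)$ and $\mathcal F_{\rm mhr}(w,q)$ be the regular and mhr distributions on $[0,\infty)$ with $D(w)=q\in(0,1)$. Nothing is known about the support.

**Theorem 4.** *Let $\overline L=-\log(q(1-q))$ and $\underline L=-\log(1-q)$. For $\mathcal F=\mathcal F_{\rm reg}(w,q)$ and every schedule,*
$$e^{-\overline L/N}\le\mathcal R_{\mathbf m}(\mathcal P_d,\mathcal F)\le e^{-\underline L/N},\qquad \frac1{1+\overline L/N}\le\mathcal R_{\mathbf m}(\mathcal P_r,\mathcal F)\le\frac1{1+\underline L/N}.$$
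*For $\mathcal F=\mathcal F_{\rm mhr}(w,q)$ the same lower bounds hold. If $q>1/e$, the upper bounds hold with $\underline L=-\log(e\,q\log(1/q))$.*

The proof is in Appendix E. Against regular distributions, the optimal loss after $k$ sequential tests is therefore $\Theta(2^{-k})$ for each $q$. For $q\ge1/2$ we have $\overline L\le2\underline L$, so the policy is within one test of optimal. At $q=1/2$, eight tests guarantee 99% and six cannot. At $q=0.01$, the optimal deterministic ratio without experiments is 18.18% (Allouah et al., 2023), and nine tests raise it above 99%.

### 6.2 Convex line search

In a line search one typically knows the value and slope at the origin, and a maximal step. After normalization, the objective is a convex function $f:[0,1]\to\mathbb R$ with $f(0)=0$ and $f(x)\ge-x$. A deterministic method evaluates $f$ according to a schedule and returns a point $\hat x\in[0,1]$.

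**Theorem 5.** *For every schedule,*
$$\inf_{\rm methods}\ \sup_f\ \big(f(\hat x)-\inf f\big)=\frac1N .$$
*In particular, the minimax error after $k$ sequential evaluations is $2^{-k}$.*

The proof is in Appendix E. In this setting, the theorem answers the question raised by Witzgall (1972): when error is measured in value, the optimal gain per evaluation is 2 rather than the golden ratio.

## 7 Conclusion

For regular and mhr demand on a known range, every schedule of price experiments has a closed-form value, and this value is the same as if all buyers were identical. One quantity, the sum of the two logarithmic revenue gaps, determines where to test, what has been guaranteed, and how to randomize the final price.

Some questions remain open. With a single historical price and no support information, we have the exact rate for regular demand but not the exact constant. For mhr demand with $q\le1/e$ we have no upper bound. With fully sequential randomized tests, the optimal loss is known only within a factor of two. Finally, all our results assume exact conversion rates. A splitting theorem for interval observations would show how to divide a fixed number of customers among the tested prices.

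## References

Allouah, A., Bahamou, A. and Besbes, O. (2023). Optimal pricing with a single point. *Management Science*. arXiv:2103.05611.

Angelopoulos, S., Kamali, S. and Zhang, D. (2022). Online search with best-price and query-based predictions. *AAAI*. arXiv:2112.01592.

Avriel, M. and Wilde, D. J. (1966). Optimal search for a maximum with sequences of simultaneous function evaluations. *Management Science* 12.

Bahamou, A., Besbes, O. and Mouchtaki, O. (2024). Fast revenue maximization. arXiv:2407.07316, revised 2026.

Chernous'ko, F. L. (1970). The optimal search for the minimum of convex functions. *USSR Computational Mathematics and Mathematical Physics* 10(6), 20–33.

Daei Naby, A. et al. (2024). Working paper on robust pricing with one experiment, as described in Bahamou et al. (2024).

den Boef, E. and den Hertog, D. (2007). Efficient line search methods for convex functions. *SIAM Journal on Optimization* 18.

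Eren, S. and Maglaras, C. (2010). Monopoly pricing with limited demand information. *Journal of Revenue and Pricing Management* 9.

Ewerhart, C. (2013). Regular type distributions in mechanism design and ρ-concavity. *Economic Theory* 53.

Hu, Y., Huang, Z., Shen, Y. and Wang, X. (2021). Targeting makes sample efficiency in auction design. arXiv:2105.05123.

Jin, Y., Tang, W., Wang, Y. and Zhang, M. (2026). Query-sample tradeoffs for revenue maximization. arXiv:2611.31982.

Kiefer, J. (1953). Sequential minimax search for a maximum. *Proceedings of the AMS* 4, 502–506.

Kleinberg, R. and Leighton, T. (2003). The value of knowing a demand curve: bounds on regret for online posted-price auctions. *FOCS*.

Malladi, S. (2025). Guarantees in price experimentation. CMS-EMS Discussion Paper 1613, Northwestern University.

Orseau, L. and Hutter, M. (2023). Line search for convex minimization. arXiv:2307.16560.

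Paes Leme, R., Sivan, B., Teng, Y. and Worah, P. (2023). Pricing query complexity of revenue maximization. *SODA*. arXiv:2111.03158.

Tang, W., Wang, Y. and Zhang, M. (2026). Pricing query complexity of multiplicative revenue approximation. arXiv:2602.10483.

Witzgall, C. (1972). Fibonacci search with arbitrary first evaluation. *Fibonacci Quarterly* 10(2).

## Appendix

## A Proofs for Section 2

*Proof of Proposition 1.* Test the prices $\underline vH^{i/(K+1)}$, $i=1,\dots,K$, and post the best among them and $\underline v$. Rounding a price down to this grid does not reduce demand, so the ratio is at least $H^{-1/(K+1)}$.

Conversely, run any deterministic policy against $D_0(p)=\min\{1,\underline v/p\}\mathbf 1\{p\le\bar v\}$. There is an interval $(p',p'')\subset[\underline v,\bar v]$ with no tested price and $p''/p'\ge H^{1/(K+1)}$. For $t\in(p',p'')$, change $D_0$ to $\underline v/p'$ on $(p',t]$ and to $\underline v/p''$ on $(t,p'']$. The observations are unchanged, and the oracle revenue becomes $\underline vt/p'$.

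If $\pi\notin(p',p'')$, the seller earns at most $\underline v$, and we let $t\uparrow p''$. Otherwise we let $t\uparrow\pi$, and she earns $\underline v\pi/p''$. In both cases the limiting ratio is at most $p'/p''$. ∎

## B Proofs and auxiliary results for Section 3

We keep the notation and normalization of Lemma 2. Let
$$C=c-z,\qquad A(u)=au+b-C .$$

**Lemma B-1.** *Let $j\ge2$. Then $A(u)\ge r^2u$ for $u\in[u_0,1]$, $A(u_0)=r^2\kappa$, and*
$$(1-r^2)\kappa\ \le\ C\ \le\ \varepsilon(1+r\kappa).$$

*Proof.* For $u\in[u_0,1]$ we have $(z,u)\in\mathcal W$. So the point with $L_1=z+au$ and $L_2=c-b$ lies in $\mathcal W$, and its height is $A(u)\le u$. Apply (3.2) at this point with $y_1=u$ and $y_2=1$. The interval is $[z,c]$, whose mass is $2\delta$. This gives $A(u)\ge r^2u^a\ge r^2u$.

When $u=u_0$, the point $(z,u_0)$ is on the boundary of $\mathcal W$. The left arm then follows the boundary or has length zero, and the right arm follows the boundary. So equality holds in (3.2), and $A(u_0)=r^2\kappa$.

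Thus $C=au_0+b-r^2\kappa$. The AM–GM inequality $au_0+b\ge\kappa$ gives the lower bound on $C$.

For the upper bound, $A(u_0)\le u_0$ implies $r\le u_0^{b/2}$. Writing $u_0=e^{-2t}$, we obtain
$$r(1-\kappa)\le u_0^{b/2}(1-u_0^a)=2e^{-t}\sinh(at)\le2ae^{-t}\sinh t=a(1-u_0).$$
Hence $C=1-a(1-u_0)-r^2\kappa\le1-r(1-\kappa)-r^2\kappa=\varepsilon(1+r\kappa)$. ∎

**Lemma B-2.** *Let $a,b,\alpha,\beta\ge0$, with $a+b=1$ and $\alpha+\beta<1$. Let $P\in(0,\infty)$ and $Q\in[0,\infty]$. Put $V=\alpha P/(P+\beta)$ and $U=\beta Q/(Q+\alpha)$, with $U=0$ if $Q=0$. Then*
$$(1-U)(1-V)\ \ge\ \min\Big\{(1-\beta)\Big(1-\frac{aP}{1+P}\Big),\ (1-\alpha)\Big(1-\frac{bQ}{1+Q}\Big)\Big\}.$$

*Proof.* If $Q=0$, the left side is at least $1-\alpha$. The case $Q=\infty$ follows by taking limits. So let $0<Q<\infty$, and suppose that $G=(1-U)(1-V)$ is smaller than both terms on the right. Define
$$\sigma=1-\frac{(1-\alpha)\beta}{(1-\beta)(Q+\alpha)},\qquad \sigma'=1-\frac{(1-\beta)\alpha}{(1-\alpha)(P+\beta)} .$$

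We have $1-U=1-\beta+\alpha\beta/(Q+\alpha)$. Also $(1-V)\alpha\ge(1-\alpha)V$, because $V\le\alpha$. Therefore
$$\frac{aP}{1+P}<1-\frac G{1-\beta}=V-\frac{(1-V)\alpha\beta}{(1-\beta)(Q+\alpha)}\le V\sigma .$$
In particular $0<\sigma\le1$. Since $V(1+P)/P=1-(1-\alpha)\sigma'$, we obtain $a<\sigma\,(1-(1-\alpha)\sigma')$.

By symmetry, $0<\sigma'\le1$ and $b<\sigma'(1-(1-\beta)\sigma)$. Adding the two inequalities,
$$1<\sigma+\sigma'-(2-\alpha-\beta)\sigma\sigma'\le1-(1-\sigma)(1-\sigma')\le1,$$
a contradiction. ∎

**Lemma B-3.** *If $i=j$ in Step 4, then $\beta+\lambda\alpha\le\varepsilon y$.*

*Proof.* Let $E=u-y+\beta$ and $\tau=1-(1+r)\lambda$. The definitions give
$$u-y=\lambda E,\qquad \beta=(1-\lambda)E,\qquad \alpha=u-A(u)-E,\qquad \Delta=(1-b\lambda)E .$$
Hence $\beta+\lambda\alpha-\varepsilon y=Z(u)$, where, holding $E$ and $\lambda$ fixed,
$$Z(u')=E\tau+\lambda\,(u'-A(u'))-\varepsilon u' .$$
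The function $Z$ is affine with slope $b\lambda-\varepsilon$. We must show that $Z(u)\le0$. We use two identities, the first valid for every real $u'$:
$$E\tau+\lambda(1-r^2)u'-\varepsilon u'=(E-\varepsilon u')\,\tau,\qquad\quad 1-b\lambda=\theta+\frac{b\tau}{1+r}. \tag{B-1}$$
By the second, $E\le\Delta/\theta$ if $\tau\ge0$, and $E\ge\Delta/\theta$ if $\tau\le0$.

**The case $j=1$.** Here $u=1$ and $A(1)=re^{-\nu}\ge r^2$, so $Z(1)\le(E-\varepsilon)\tau$. This is non-positive if $\tau\ge0$, since $\Delta\le\varepsilon\theta$. It is also non-positive if $\tau<0$ and $\Delta=\varepsilon\theta$.

In the remaining case, $\tau<0$ and $\Delta=1-e^{-\nu}\le\varepsilon$. Then $1-A(1)=\varepsilon+r\Delta$ and $E\ge\Delta$, so
$$Z(1)\le\Delta\tau+\lambda(\varepsilon+r\Delta)-\varepsilon=(1-\lambda)(\Delta-\varepsilon)\le0 .$$

**The case $j\ge2$.** Here $u\in[u_0,1]$. Lemma B-1 and (B-1) give
$$Z(u')\le(E-\varepsilon u')\,\tau\qquad\text{for all }u'\in[u_0,1]. \tag{B-2}$$

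*Case 1: $\tau\le0$ and $b\lambda\le\varepsilon$.* Then $Z$ is non-increasing and $E\ge\Delta/\theta\ge\varepsilon u_0$. By (B-2), $Z(u)\le Z(u_0)\le0$.

*Case 2: $\tau\le0$ and $b\lambda>\varepsilon$.* Then $Z$ is increasing and $1-b\lambda\le\min(\theta,r)$, so $E\ge\varepsilon\kappa$. By Lemma B-1,
$$Z(u)\le Z(1)=E\tau+\lambda C-\varepsilon\le\varepsilon\big(\kappa\tau+\lambda(1+r\kappa)-1\big)=-\varepsilon(1-\lambda)(1-\kappa)\le0 .$$

*Case 3: $\tau>0$ and $\Delta=\varepsilon\theta u_0$.* Then $E\le\varepsilon u_0\le\varepsilon u$, and (B-2) applies.

*Case 4: $\tau>0$ and $\Delta=\varepsilon\min(\theta,r)\kappa$.* Then $E\le\varepsilon\kappa$, $\beta\le\Delta\le\varepsilon r\kappa$, and $A(u)\ge A(u_0)=r^2\kappa$. If $\lambda\le\varepsilon$, use $y=A(u)+\alpha+\beta$ to write
$$Z(u)=r\beta-\varepsilon A(u)+(\lambda-\varepsilon)\alpha\le0 .$$
If $\lambda>\varepsilon$, let $u^*=A(u)/r^2\ge\max\{u,\kappa\}$. By (B-1),
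$$Z(u)=E\tau+(\lambda-\varepsilon)u-\lambda r^2u^*\le E\tau+(\lambda-\varepsilon)u^*-\lambda r^2u^*=(E-\varepsilon u^*)\tau\le0. \qquad∎$$

## C Proofs for Section 4

*Proof of Lemma 3.* Scale revenue so that $R(t_0)=1$, and index $D_t$ by $s=\log R(t)\in[0,L]$. Its oracle revenue is $e^s$. A price $p\in(0,t_1]$ with $s_p=\log R(p)$ has ratio
$$\varrho_p(s)=e^{s_p-s}\,\mathbf 1\{s\ge s_p\},$$
and all other prices earn nothing.

A test at $p$ reveals at most whether $t\ge p$. Deterministic tests therefore partition $[0,L]$ into at most $N$ intervals, on each of which the observations are constant. One of them contains a closed interval $[s_0,s_1]$ of length at least $L/N-\eta$, where $\eta>0$ is arbitrary.

For a deterministic final price, either $s_p>s_0$ and $\varrho_p(s_0)=0$, or $\varrho_p(s_1)\le e^{s_0-s_1}$. This proves the first bound.

Direct integration shows that every price satisfies
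$$\int_{s_0}^{s_1}\varrho_p(s)\,ds+\varrho_p(s_1)\le1 .$$
The same then holds for every lottery. Its smallest ratio on $[s_0,s_1]$ is thus at most $1/(1+s_1-s_0)$, which proves the second bound.

For the third bound, draw $s$ uniformly from $[0,L]$ and condition on the seller's random draws. On an interval of length $l$, the integral of $\varrho_p$ is at most $1-e^{-l}$. By concavity, the average ratio is at most $(N/L)(1-e^{-L/N})$. ∎

## D Proofs for Section 5

*Proof of Proposition 2.* The middle inequality is Lemma 3 for point masses. The last one is $\psi(x)\le1/(1+x/2)$, which is equivalent to $e^{-x}\ge(2-x)/(2+x)$.

For the first inequality, run the policy of Theorem 2 for $T-1$ rounds. The potential is then $\Phi\le(m_T+1)N^{-1}\log H+T\eta$, and we may assume $\Phi>0$. Lay the two spans end to end and parametrize them by $\mu$-mass. Test $m_T$ points at spacing $\Phi/m_T$, with a uniformly random offset. Post the best among these points and the base, and call its value $Y$.

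Normalize $y_0=1$, and let $y^*=g(\xi^*)<1$. For $0<t\le\log(1/y^*)$, consider the interval under the two arms from $(\xi^*,y^*)$ up to height $e^ty^*$. Its mass is at least $t$ by (3.2). As in Lemma 4, $g\le e^ty^*$ in its interior. Hence
$$\mathbb P(Y\le e^ty^*)\ge\min\{1,\ t\,m_T/\Phi\}.$$
For larger $t$ this holds because $Y\le1$. So $\log(Y/y^*)$ is stochastically dominated by a uniform variable on $[0,\Phi/m_T]$, and $\mathbb E[y^*/Y]\ge\psi(\Phi/m_T)$. The same bound is trivial when $y^*\ge1$. Letting $y^*$ approach $\inf h$ and $\eta\to0$ gives the claim. ∎

## E Proofs for Section 6

*Proof of Theorem 4.* Take $x_0=1/w$, so that $y_0=1/(wq)$. On the side of smaller $x$, take the triple $(1,0,(1-q)y_0)$, whose width is $1/w$. Property (T1) follows from Lemma 1, and (T3) holds because $h=\infty$ on $(-\infty,0]$.

On the side of larger $x$, take $(0,1,qy_0)$, whose width is $y_0-x_0$. Here (T2) is the monotonicity of $h(x)-x$, and (T3) is its non-negativity.

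The potential is $\overline L$, and both spans consist of positive $x$. Theorem 1, inequality (3.1) and Lemma 4 give the lower bounds.

For the upper bounds, apply Lemma 3 with $t_0=w$. For regular distributions, take $D^\circ(p)=1/(1+(q^{-1}-1)p/w)$ and let $t_1\to\infty$. Revenue increases from $wq$ at $t_0$ toward $wq/(1-q)$. For mhr distributions with $q>1/e$, take $D^\circ(p)=q^{p/w}$ and $t_1=w/\log(1/q)$, where revenue is $w/(e\log(1/q))$. ∎

*Proof of Theorem 5.* **Upper bound on the error.** Fix $M>1$. Let $h=M+f$ on $[0,1]$ and $h=\infty$ elsewhere. The function $x+f(x)$ is convex, non-negative and zero at the origin, so it is non-decreasing. The base $0$, the triangle $(1,0,M-1)$ and the empty triangle therefore form a certificate of potential $\log(M/(M-1))$.

Apply Theorem 1 in each round and return the final base $\hat x$. Since $h(\hat x)\le M$, inequality (3.1) gives
$$f(\hat x)-\inf f\le M\Big(\frac1N\log\frac M{M-1}+T\eta\Big).$$
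Let $\eta\to0$ and then $M\to\infty$.

**Lower bound on the error.** Fix $0<\eta<1/(2N(T+1))$ and let $M_t=\eta^{-(T+3-t)}$. Start from $[l_0,z_0]=[0,1]$. The points of round $t$ cut $[l_{t-1},z_{t-1}]$ into at most $m_t+1$ pieces. Write a longest piece as $[l_t,z_t+\eta]$, and answer according to the convex function
$$f_t(x)=-x+\max\Big\{0,\ \max_{1\le n\le t}M_n(x-z_n)\Big\}.$$

Every point evaluated up to round $t$ is at most $l_t$ or at least $z_t+\eta$. A later term, which has $z_n\ge l_t$, is non-positive at points of the first kind. At points of the second kind it is at most $M_{t+1}=\eta M_t\le M_t(x-z_t)$. Earlier answers therefore remain valid. At the end, $z_T-l_T\ge1/N-T\eta$.

If $\hat x\le l_T+\eta$, the error against $f_T$ is at least $z_T-\hat x\ge1/N-(T+1)\eta$. Otherwise add one more term, with $z_{T+1}=l_T$. Then $f_{T+1}(\hat x)\ge1/\eta-1$, so the error is at least 1. Letting $\eta\to0$ completes the proof. ∎
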